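\documentclass[letterpaper,11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red,urlcolor=blue]{hyperref}
\usepackage{parskip}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathsf{P}}
\newcommand{\Z}{\mathsf{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sn}{\mathfrak{S}_n}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\full}{\mathrm{full}}
\newcommand{\triv}{\mathrm{triv}}
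\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\mmse}{mmse}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Sharp Limits of Alignment and Correlation Detection\\ for Unlabeled Networks with Arbitrary Structure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines how much a noisy unlabeled copy of an \emph{arbitrary} network reveals about its vertex labels. For every weighted graph $M$ on $n$ vertices whose individual weights are small compared with the Gaussian noise, the mutual information between the hidden permutation and the observation is given, up to $o(n\log n)$, by one variational formula. No randomness, regularity, rank or spectral assumption is made. The formula yields a necessary and sufficient condition for de-anonymizing $M$, up to lists of size $n^{o(1)}$, from a vanishing fraction of seeds. We then consider $m$ unlabeled Gaussian networks with an arbitrary common mean $M$ and pairwise correlation $\rho$. To the same accuracy, we find the optimal error exponent for detecting the correlation and the conditional entropy of the alignment. The known threshold $\rho^2=8\log n/(mn)$ belongs to the case $M=0$, which turns out to be least favorable. Other networks have lower thresholds, and some have a detection--recovery gap.
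\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

Networks are often recorded several times under vertex labels that do not agree. A social network may be released with names removed and edges perturbed, while a labeled version is available elsewhere~\cite{NS}. Brain networks of different subjects follow a common anatomy, but come with no common indexing. In such settings one wants to know whether the vertices can be identified, and whether the observations are more alike than their common structure explains.

For networks with independent, identically distributed Gaussian weights, these questions have sharp answers. Two such networks with edge correlation $\rho$ can be aligned, and their correlation detected, once $\rho^2$ exceeds $4\log n/n$~\cite{Gan,WXYrec,WXYdet}. For $m$ networks the threshold is
\begin{equation}\label{eq:AH}
        \rho^2=\frac{8}{m}\,\frac{\log n}{n},
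\end{equation}
as shown by Vassaux and Massouli\'e~\cite{VM} for alignment and by Ameen and Hajek~\cite{AH} for detection.

The networks that motivate the theory are not of this kind. They have hubs, communities, geometry and approximate symmetries. Such structure can narrow down the identity of a vertex without determining it, and partial knowledge about some vertices then helps with the others. The existing proofs count permutations according to their fixed points, and so they do not see this effect.

The present paper allows arbitrary structure, described by a deterministic matrix $M$. Our first result is that a relabeled copy of $M$ in Gaussian noise carries
\begin{equation}\label{eq:intro}
        \min_{0\preceq Q\preceq I}
        \Big\{\Psi_n(Q)+\tfrac14\Tr(M^2)-\tfrac14\Tr(MQMQ)\Big\}+o(n\log n)
\end{equation}
nats of information about the relabeling. Here $\Psi_n$ is a convex function that does not depend on $M$, and the only hypothesis is that the entries of $M$ tend to zero. Our second result builds on~\eqref{eq:intro} to solve, at the scale $n\log n$, the detection and alignment problems for $m$ correlated networks with mean $M$.

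\subsection{Related literature}

\paragraph{Homogeneous random graphs.}
Besides the Gaussian results above, sharp thresholds are known for correlated Erd\H{o}s--R\'enyi graphs~\cite{WXYrec,WXYdet,DD}. Wu, Xu, and Yu~\cite{WXYrec} introduced the mutual information as a route to these thresholds. Even and Ganassali~\cite{EG} let the number of Gaussian graphs grow, and Ameen and Hajek~\cite{AHlast} transferred two-graph converses to several graphs.

\paragraph{Structured networks.}
Inhomogeneous random graphs were studied by R\'acz and Sridhar~\cite{RS} and by Ameen and Hajek~\cite{AHinh}. Closest in aim to this paper is the work of Vassaux~\cite{Vas}. It gives a sufficient condition for alignment that applies to any model, and proves it sharp for a class of sparse random graphs with independent edges. Geometric models have been treated one at a time: Gram matrices of Gaussian vectors in~\cite{WWXY,Gram}, and random geometric graphs, up to constant factors, in~\cite{HJLL}. Arbitrary graphs do appear in the related problem of finding a subgraph planted, with all of its edges, in an Erd\H{o}s--R\'enyi graph~\cite{LPRZ,EH}. We know of no earlier matching upper and lower bounds for aligning an arbitrary network in Gaussian noise.

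\paragraph{Low-rank matrix estimation.}
Expression~\eqref{eq:intro} has the shape of the replica-symmetric formula for spiked matrices. That formula was proved for fixed rank in~\cite{BDM,LM}, and for general interactions of fixed rank by Reeves~\cite{Ree} and by Chen, Mourrat, and Xia~\cite{CMX}. We take the min--max form from the last two papers. Slowly growing rank is treated in~\cite{BKR}. These proofs rely on concentration of an overlap matrix of small dimension. In our problem the rank can be $n$, the overlap is an $n\times n$ matrix built from only $n$ vertices, and the labels form a permutation.

\subsection{Contributions}

First, we prove~\eqref{eq:intro}. It gives an exact criterion for de-anonymization, and it also holds for unweighted graphs under heavy edge-flip noise. A simple consequence is that, for every network, the problem is governed by the identification of a single row of $M$, up to a factor of two in the signal-to-noise ratio.

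Second, for $m$ correlated networks with mean $M$, we show that detection and alignment are governed by one maximization, over the ways of gluing together the $m$ copies of each vertex. We solve it in closed form for a deterministic class that includes all regular graphs with degree $\omega(\log n)$ and small codegrees. In this class, structure leaves the threshold~\eqref{eq:AH} unchanged up to a critical strength, and then lowers it linearly to zero.

The proof of~\eqref{eq:intro} uses three known tools: concavity of mutual information in a matrix signal-to-noise ratio~\cite{RPD} (applied to networks in~\cite{RMV}), the cavity scheme of~\cite{ASS}, and pinning~\cite{Mon,CKPZ}. What is new is a way of combining them that needs no concentration of overlaps, and whose errors are small relative to the entropy $\log n$ of one label, however large the norm or rank of $M$.

\paragraph{Organization.}
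Section~\ref{sec:problem} sets up the model and Section~\ref{sec:results} states the results. Sections~\ref{sec:upper} and~\ref{sec:lower} prove the two halves of~\eqref{eq:intro}. Section~\ref{sec:multi} treats multiple networks. Supporting lemmas and the corollaries are proved in the appendices.

\section{Problem Formulation}\label{sec:problem}

A \emph{template} is a deterministic symmetric $n\times n$ matrix $M=M_n$ with zero diagonal. Throughout we assume only that
\begin{equation}\label{eq:small}
        b\coloneqq\max_{i,j}|M_{ij}|\longrightarrow0 .
\end{equation}
Thus a single edge is weak, while a whole row may be very strong. For example, suppose $M$ is $\beta$ times the adjacency matrix of a graph with degrees of order $d\gg\log n$. A row carries information of order $\log n$ when $\beta^2\asymp\log n/d$, and then~\eqref{eq:small} holds.

Fix $m\ge1$. Let $\pi=(\pi_1,\dots,\pi_m)$ be uniform on $\Sn^m$, where $\pi_k(u)$ is the template label of vertex $u$ in network $k$. Permutations act on unordered pairs in the usual way. Under $\P_\rho$, and given $\pi$, the vectors
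\[
        \big(X^1_{\pi_1^{-1}(e)},\dots,X^m_{\pi_m^{-1}(e)}\big),\qquad e\in\tbinom{[n]}{2},
\]
are independent Gaussian vectors with mean $M_e\mathbf 1$ and covariance $(1-\rho)I_m+\rho\mathbf 1\mathbf 1^\top$, where $\rho\in[0,1)$. The observer knows $M$ and $\rho$, and sees $X=(X^1,\dots,X^m)$. The model of~\cite{AH,VM} is the case $M=0$.

For $m=1$ we write the observation as
\begin{equation}\label{eq:one}
        Y_{uv}=M_{\pi(u)\pi(v)}+g_{uv},\qquad u<v .
\end{equation}
This is the two-graph alignment problem with an arbitrary first graph. Indeed, if one graph is $A$ and the other is a relabeling of $\rho A+\sqrt{1-\rho^2}\,g$, then we obtain~\eqref{eq:one} with $M=\rho A/\sqrt{1-\rho^2}$.

\paragraph{Additional notation.}
Logarithms are natural, $h\coloneqq\log n$, and $L\coloneqq n\log n$. The letter $g$ denotes independent standard Gaussian noise of the appropriate dimension, and $\delta_x$ is the $x$-th coordinate vector of $\R^n$. We write $\preceq$ for the positive semidefinite order, and $\mmse(S\mid W)=\E|S-\E[S\mid W]|^2$.

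\paragraph{Detection.}
For $m\ge2$, correlation detection is the problem of testing $\P_0$ against $\P_\rho$. We say that it has \emph{exponent} $\cE=\cE_n$ if, for every fixed $\beta\in(0,1)$,
\[
        \inf\big\{\P_0(\psi=1):\ \P_\rho(\psi=0)\le\beta\big\}=\exp\big(-\cE+o(L)\big),
\]
where $\psi$ ranges over tests. If $\cE=\Omega(L)$, then both errors can be made to vanish.

\paragraph{Alignment.}
The object to be recovered is $\tau=\pi$ when $m=1$. When $m\ge2$ it is the relative alignment $\tau(u)=(\pi_2^{-1}\pi_1(u),\dots,\pi_m^{-1}\pi_1(u))$. A template may have automorphisms and twin vertices, which no amount of signal resolves. We therefore allow a few seeds and short lists. We call $\tau$ \emph{list-recoverable} if, from the observation and the values of $\tau$ at $o(n)$ uniformly random vertices, one can give each vertex $u$ a list of $n^{o(1)}$ candidates, so that the expected number of lists missing $\tau(u)$ is $o(n)$. The following is proved in Appendix~\ref{app:lemmas}.

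\begin{lemma}\label{lem:list}
The map $\tau$ is list-recoverable if and only if $H(\tau\mid X)=o(L)$.
\end{lemma}

\section{Main Results}\label{sec:results}

Let $x$ be uniform on $[n]$. For $n\times n$ matrices $R\succeq0$ and $0\preceq Q\preceq I$, set
\[
        \iota(R)\coloneqq I\big(x;\,R^{1/2}\delta_x+g\big),
        \qquad
        \Psi_n(Q)\coloneqq\sup_{R\succeq0}\Big\{n\,\iota(R)-\tfrac12\Tr\big(R(I-Q)\big)\Big\},
\]
and define
\begin{equation}\label{eq:formula}
        \cI(M)\coloneqq\min_{0\preceq Q\preceq I}
        \Big\{\Psi_n(Q)+\tfrac14\Tr(M^2)-\tfrac14\Tr(MQMQ)\Big\},
        \qquad
        s(M)\coloneqq n\log n-\cI(M).
\end{equation}
For a matrix of another size, $n$ is replaced by that size. One may think of $Q_{ij}$ as the chance of confusing label $i$ with label $j$. Then $\Psi_n(Q)$ is the price of this level of knowledge, and the trace terms measure the part of the network that it leaves unexplained.

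The first result concerns a single noisy copy.

\begin{theorem}[One network]\label{thm:one}
For every sequence of templates satisfying~\eqref{eq:small}, the model~\eqref{eq:one} has
\[
        I(\pi;Y)=\cI(M)+o(n\log n).
\]
In particular, $\pi$ is list-recoverable if and only if $s(M)=o(n\log n)$.
\end{theorem}

The quantity $\iota(M^2)$ is the information in a noisy random row of $M$. It describes the problem of identifying one vertex from its edges when all of its neighbors are labeled.

\begin{corollary}\label{cor:sandwich}
Every template satisfies $n\,\iota(M^2/2)\le\cI(M)\le n\,\iota(M^2)$.
\end{corollary}

The formula is not tied to Gaussian noise. The next corollary covers, for instance, an arbitrary unweighted graph in which each vertex pair is flipped with probability $\frac12-o(1)$.

\begin{corollary}\label{cor:binary}
Let $0<q=q_n\le\frac12$, and let the symmetric array $(q_{ij})$ satisfy $\max_{i\ne j}|q_{ij}/q-1|\to0$. Given $\pi$, let the graph $G$ contain each pair $uv$ independently with probability $q_{\pi(u)\pi(v)}$. Then Theorem~\ref{thm:one} holds with $G$ in place of $Y$, where $M_{ij}=(q_{ij}-q)/\sqrt{q(1-q)}$ for $i\neq j$.
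\end{corollary}

We turn to multiple networks. A \emph{gluing} $\cP=(\cP_1,\dots,\cP_n)$ assigns a partition $\cP_i$ of $[m]$ to each label $i$. It records which copies of that vertex are matched to one another. Let $S_{k\ell}$ be the set of $i$ such that $k$ and $\ell$ lie in the same block of $\cP_i$. A \emph{cluster} is a pair $(i,A)$ with $A\in\cP_i$, and $A$ is its \emph{type}. Define a template on the set of clusters by
\[
        M^{\cP}_{(i,A),(j,B)}\coloneqq\sqrt{|A\cap B|}\;M_{ij},
\]
and put
\begin{equation}\label{eq:F}
        F(\cP)\coloneqq\frac{\rho^2}{4}\sum_{1\le k<\ell\le m}|S_{k\ell}|^2+s\big(M^{\cP}\big),
        \qquad
        F^\star\coloneqq\max_{\cP}F(\cP).
\end{equation}
In the \emph{trivial} gluing all blocks are singletons. In the \emph{full} gluing each $\cP_i$ has one block, so that $F(\full)=\rho^2m(m-1)n^2/8+s(\sqrt m\,M)$.

\begin{theorem}[Multiple networks]\label{thm:multi}
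Fix $m\ge2$. Suppose that~\eqref{eq:small} holds and $\rho^2=O(\log n/n)$. Then $F(\triv)=m\,s(M)+o(L)$, and the following hold.
\begin{enumerate}[label=$\mathrm{(\alph*)}$]
\item Correlation detection has exponent $\cE=F^\star-F(\triv)$.
\item Under $\P_\rho$, the relative alignment satisfies $H(\tau\mid X)=F^\star-F(\full)+o(L)$.
\end{enumerate}
\end{theorem}

Thus the exponent is of order $L$ exactly when some gluing beats the trivial one by order $L$. The alignment is list-recoverable exactly when the full gluing is optimal up to $o(L)$. One consequence is that structure never raises the detection threshold~\eqref{eq:AH}.

\begin{corollary}\label{cor:worst}
In the setting of Theorem~\ref{thm:multi}, $\cE\ge(m-1)\big(m\rho^2n^2/8-L\big)_+-o(L)$, and equality holds up to $o(L)$ when $M=0$.
\end{corollary}

Both formulas can be evaluated when the rows of $M$ have equal length and small inner products. Suppose that for some constant $a\ge0$,
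\begin{equation}\label{eq:orth}
        (M^2)_{ii}=(a+o(1))\log n,\qquad (M^2)_{ij}\le o(\log n),
        \qquad\text{uniformly in } i\ne j .
\end{equation}
After scaling, this covers every $d$-regular graph with $d\gg\log n$ in which any two vertices have $o(d)$ common neighbors. It also covers Paley graphs with $\pm1$ weights, and typical Wigner matrices.

\begin{corollary}\label{cor:explicit}
Assume~\eqref{eq:small} and~\eqref{eq:orth}. Then $\cI(M)=\min\{1,a/4\}L+o(L)$, so a single copy is list-recoverable if and only if $a\ge4$. If $m\ge2$ and $n\rho^2/\log n\to\theta<\infty$, then
\[
        \frac{\cE}{L}\to\frac{m(m-1)}{8}(\theta-\theta_\star)_+,
        \qquad
        \frac{H(\tau\mid X)}{L}\to\frac{m(m-1)}{8}(\theta_\star-\theta)_+,
\]
where
\[
        \theta_\star=\min\Big\{\frac8m,\ \frac{2(4-a)_+}{m-1}\Big\}.
\]
\end{corollary}

So the constant $4$ of~\cite{Gan,WXYrec} has nothing to do with randomness of the first graph. The constant $8/m$ of~\cite{AH,VM} persists for $a\le4/m$, and no further. Within this class the two thresholds coincide, but in general they do not.

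\begin{corollary}[Detection--recovery gap]\label{cor:gap}
Assume~\eqref{eq:small}. Suppose that $n/2$ rows of $M$ vanish, and that the others satisfy~\eqref{eq:orth} with $a>4$. If $m\geq 2$ and $n\rho^2/\log n\to\theta\in(0,\frac{16}{3m})$, then $\cE=\Omega(L)$, but $\tau$ is not list-recoverable.
\end{corollary}

\begin{remark}[Scope]
All results are at the scale $n\log n$. When $\cE=o(L)$, they do not decide whether the total variation distance vanishes, as~\cite{AH} does for $M=0$. For a general template that question can depend on $o(n)$ exceptional vertices. We make no claim about efficient algorithms.
\end{remark}

\section{Upper bound on the mutual information}\label{sec:upper}

In this section and the next, $\eps\in(0,1/10)$ is fixed. Constants in $O(\cdot)$ are absolute, while $O_\eps(\cdot)$ and $o(\cdot)$ may depend on $\eps$. We rely on the following known facts.

\begin{lemma}[\cite{GSV,GWSV,RPD}]\label{lem:gauss}
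Let $S$ be a random vector with finitely many values. The map $\Gamma\mapsto I(S;\Gamma^{1/2}S+g)$ is concave on the positive semidefinite cone, and has the continuous gradient $\frac12\E\Cov(S\mid\Gamma^{1/2}S+g)$. For scalar $S$, the derivative of $t\mapsto\mmse(S\mid\sqrt t\,S+g)$ is $-\E[\Var(S\mid\sqrt t\,S+g)^2]$.
\end{lemma}

Let $z$ be a random variable with finitely many values, let $f_0,f_1$ be vector-valued functions, and let $W=f_0(z)+g$. Apply Lemma~\ref{lem:gauss} to $S=(f_0(z),f_1(z))$, and compare the value at $\Gamma=\diag(0,I)$ with the tangent plane at $\diag(I,0)$. This gives the \emph{tangent inequality}
\begin{equation}\label{eq:tangent}
        I\big(z;f_1(z)+g\big)\le I(z;W)-\tfrac12\mmse\big(f_0(z)\mid W\big)+\tfrac12\mmse\big(f_1(z)\mid W\big).
\end{equation}
Both halves of Theorem~\ref{thm:one} come from~\eqref{eq:tangent}, with the roles of $f_0$ and $f_1$ exchanged. The choice $f_1=0$ gives
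\begin{equation}\label{eq:mmse}
        \mmse\big(f_0(z)\mid W\big)\le2I(z;W).
\end{equation}
If $|S|\le b$, then conditional variances of $S$ are at most $b^2$. So the last part of the lemma shows that, for any other observation $\cY$,
\begin{equation}\label{eq:edge}
        \mmse(S\mid\cY)\le e^{tb^2}\mmse\big(S\mid\cY,\sqrt t\,S+g\big).
\end{equation}

We need the formula for a general distribution $p$ on $[n]$. Let $D_p=\diag(p)$, and let $\iota_p$ be defined like $\iota$ but with $x\sim p$. For $0\preceq C\preceq D_p$, put
\begin{align*}
        \Lambda_p(C)&\coloneqq\sup_{R\succeq0}\big\{\iota_p(R)-\tfrac12\Tr(RC)\big\},\\
        \cL_p(C)&\coloneqq\Tr(MD_pMD_p)-\Tr\big(M(D_p-C)M(D_p-C)\big),\\
        \Phi(p)&\coloneqq\min_{0\preceq C\preceq D_p}\big\{\Lambda_p(C)+\tfrac n4\cL_p(C)\big\}.
\end{align*}
Taking $C=0$ shows that $\Phi(p)\le h$. For the uniform distribution $p_0$, the substitution $Q=I-nC$ gives $\cI(M)=n\Phi(p_0)$. The next two lemmas are proved in Appendix~\ref{app:lemmas}.

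\begin{lemma}\label{lem:loss}
\begin{enumerate}[label=$\mathrm{(\alph*)}$]
\item The function $\cL_p$ is nonnegative and nondecreasing, and $\cL_p(\theta C)\ge\theta\cL_p(C)$ for $\theta\in[0,1]$.
\item Let $(x,W)$ and $(x',W')$ be i.i.d.\ with $x\sim p$, and let $C=\E\Cov(\delta_x\mid W)$. Then $0\preceq C\preceq D_p$ and $\mmse(M_{xx'}\mid W,W')=\cL_p(C)$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:change}
If $|f|\le2b$, and the relative entropy between $P$ and $P'$ in one of the two orders is at most $\kappa$, then $\E_{P'}f^2\le(1+\eps)\E_Pf^2+8b^2\kappa/\eps$.
\end{lemma}

For a random vector $x\in[n]^N$, define the normalized information
\[
        J(x)\coloneqq\frac1N\,I\Big(x;\big(\sqrt{n/N}\,M_{x_ux_v}+g_{uv}\big)_{u<v}\Big).
\]
Theorem~\ref{thm:one} asserts that $J(\pi)=\Phi(p_0)+o(h)$.

\begin{proposition}\label{prop:upper}
Let $x\in[n]^N$ be exchangeable with marginal $p$. Put $T=NH(p)-H(x)$ and $\kappa=I(x_1;x_2)$. Then
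\[
        J(x)\le\Phi(p)+O(\eps h)+\frac{T}{\eps^2N}+\frac{2nb^2\kappa}{\eps}.
\]
\end{proposition}

\begin{proof}
Restrict all matrices to the support of $p$. Since $\Lambda_p$ is nonincreasing and $\cL_p$ is continuous, there is a positive definite $C\preceq D_p$ with $\Lambda_p(C)+\frac n4\cL_p(C)\le\Phi(p)+\eps h$.

\emph{A smoothed channel.} Let $\log\omega$ be uniform on $[-\eps,0]$. Choose $R\succeq0$ to maximize $\E\,\iota_p(\omega R)-\frac12\Tr(RC)$; the maximum exists because $\iota_p\le h$ and $C$ is positive definite. Let $\omega_1,\dots,\omega_N$ be independent copies of $\omega$, known to the observer, and let
\[
        W_u^\lambda=(\lambda\omega_uR)^{1/2}\delta_{x_u}+g_u,\qquad W=W^1,
        \qquad \varphi(t)=\E\,\iota_p(e^t\omega R).
\]
Put $\bar C=\E\Cov(\delta_{x_1}\mid\omega_1,W_1)$. Optimality of $R$ in positive semidefinite directions gives $\E[\omega_1\Cov(\delta_{x_1}\mid\omega_1,W_1)]\preceq C$. Optimality along the ray through $R$ gives $\varphi'(0)=\frac12\Tr(RC)$. Since $e^{-\eps}\le\omega\le1$, it follows that
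\begin{equation}\label{eq:foc}
        e^{-\eps}\bar C\preceq C,\qquad \varphi(0)-\varphi'(0)\le\Lambda_p(C).
\end{equation}
By~\eqref{eq:mmse}, the derivative of $t\mapsto\iota_p(e^tR)$ lies in $[0,h]$. The function $\varphi$ is its moving average over a window of length $\eps$, so $0\le\varphi'\le h$ and $|\varphi''|\le h/\eps$.

\emph{Comparison with independent labels.} Let $G(\lambda)=I(x;W^\lambda\mid\omega_1,\dots,\omega_N)$. The difference $N\varphi(\log\lambda)-G(\lambda)$ is the relative entropy of the law of $W^\lambda$ from the product of its marginals, averaged over the $\omega_u$. By data processing it lies in $[0,T]$. Since $G$ is concave, with $t=\eps^2$ we get
\[
        G'(1)\ge\frac{G(e^t)-G(1)}{e^t-1}
        \ge\frac{Nt\varphi'(0)-Nt^2h/(2\eps)-T}{e^t-1}
        \ge N\varphi'(0)-\eps Nh-\frac{T}{\eps^2}.
\]
Together with~\eqref{eq:foc}, this gives $G(1)-G'(1)\le N\Lambda_p(C)+\eps Nh+T/\eps^2$.

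\emph{The edges.} The joint law of $(x_1,\omega_1,W_1)$ and $(x_2,\omega_2,W_2)$ has relative entropy $\kappa$ from the product of its marginals. Estimate $M_{x_1x_2}$ by the rule that is optimal under the product law. Lemmas~\ref{lem:loss} and~\ref{lem:change} and~\eqref{eq:foc} give
\[
        \mmse\big(M_{x_1x_2}\mid(\omega_u)_u,W\big)\le(1+\eps)\cL_p(\bar C)+\frac{8b^2\kappa}{\eps}
        \le(1+\eps)e^\eps\cL_p(C)+\frac{8b^2\kappa}{\eps}.
\]
Finally, apply~\eqref{eq:tangent} given the $\omega_u$, with $f_0$ the mean of $W$ and $f_1=(\sqrt{n/N}\,M_{x_ux_v})_{u<v}$. This yields
\[
        NJ(x)\le G(1)-G'(1)+\frac{nN}{4}\mmse\big(M_{x_1x_2}\mid(\omega_u)_u,W\big).
\]
The proposition follows, because $\frac n4\cL_p(C)\le2h$.
\end{proof}

For $x=\pi$ we have $T=\log(n^n/n!)\le n$ and $\kappa=\log\frac{n}{n-1}$. Since $\eps$ is arbitrary, Proposition~\ref{prop:upper} gives
\begin{equation}\label{eq:upper}
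        J(\pi)\le\Phi(p_0)+o(h).
\end{equation}

\section{Lower bound on the mutual information}\label{sec:lower}

We build the network one vertex at a time, and show that each new vertex adds about $\Phi(p)$ nats or more, where $p$ is the law of its label given the data so far. For a permutation, $p$ is random, since the data reveal which labels are already in use. Sections~\ref{sec:replace} and~\ref{sec:finish} show that this costs only $o(h)$.

\subsection{Adding one vertex}

\begin{proposition}\label{prop:lower}
Let $\lfloor\eps n\rfloor\le N\le n$, and let $x_1,\dots,x_N$ be drawn uniformly from $[n]$, either with or without replacement. There is an observation $\cY$, generated from $(x_u)_{u\le(1-\eps)N}$ and independent randomness, such that the conditional law $p$ of $x_N$ given $\cY$ satisfies
\[
        J(x)\ge\E\,\Phi(p)-O(\eps h)-o(h),
        \qquad
        I(x_{N-1};x_N\mid\cY)=O_\eps(h/n).
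\]
\end{proposition}

\begin{proof}
The \emph{system} $(j,r,t)$ consists of the first $j+r$ vertices, of which $j$ are hidden and $r$ are pinned. Its observation $\cY$ consists of the pinned labels and of $\sqrt t\,M_{x_ux_v}+g_{uv}$ for all pairs in the system. Write $z$ for the vector of hidden labels. Let $I(j,r,t)$ be the mutual information between $z$ and the edges, given the pinned labels. Let $\mu(j,r,t)$ be $\mmse(M_{x_ux_v}\mid\cY)$ for two hidden vertices, and let $\mu'(j,r,t)$ be the same for one hidden and one pinned vertex. Hiding the pinned labels can only increase these errors, so~\eqref{eq:mmse} and exchangeability give
\begin{equation}\label{eq:apriori}
        \mu(j,r,t),\ \mu'(j,r,t)\le\frac{4h}{t(j-1)}.
\end{equation}

Put $N_0=\lceil\eps N\rceil$, $N_1=\lfloor(1-2\eps)N\rfloor$ and $t_j=nN_1/(Nj)$. Let $q=\lfloor\eps^2N\rfloor$, and let $r$ be the sum of two independent uniform variables on $\{0,\dots,q-1\}$. We regard $r$ as part of $\cY$, and expectations below include $r$. Fix $j$ with $N_0\le j<N_1$, and let $t=t_{j+1}$. Then $t=O_\eps(1)$ and $tj=(1-O(\eps))n$. For large $n$, the bound~\eqref{eq:apriori} is at most $8h/n$, and $j+r+2\le(1-\eps)N$. All estimates below are uniform in $j$.

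Take the two vertices $a=N$ and $a'=N-1$, which lie outside the system. Let $W_a$ be the vector of noisy edges from $a$ to the system, at the same strength $t$, and let $\xi_a=(x_a,W_a)$. Define $W_{a'}$ and $\xi_{a'}$ likewise. Let $p$ be the law of $x_a$ given $\cY$, and let
\[
        C=\E\big[\Cov(\delta_{x_a}\mid\cY,W_a)\,\big|\,\cY\big].
\]

\paragraph{The two new vertices are almost independent.}
For a fixed value of $r$, let $S(r)=H(z\mid\cY)$, which is nonincreasing in $r$. Revealing $\xi_a$ amounts to adding one pinned vertex. Expanding $I(\xi_a;\xi_{a'},z\mid\cY)$ in two ways therefore gives
\[
        I(\xi_a;\xi_{a'}\mid\cY)=S(r)-2S(r+1)+S(r+2)+I(\xi_a;\xi_{a'}\mid\cY,z).
\]
The last term is zero with replacement, and is $\log\frac{n-j-r}{n-j-r-1}=O_\eps(1/n)$ without. When $r$ is averaged, the second difference telescopes twice, to $(S(0)-2S(q)+S(2q))/q^2\le Nh/q^2$. Hence, with $r$ random,
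\begin{equation}\label{eq:kappa}
        \kappa\coloneqq I(\xi_a;\xi_{a'}\mid\cY)=O_\eps(h/n).
\end{equation}

\paragraph{Bounding $\cL_p(C)$.}
Let $f=M_{x_ax_{a'}}-\E[M_{x_ax_{a'}}\mid\cY,W_a,W_{a'}]$. Adding the edge $aa'$ to these observations produces the system $(j+2,r,t)$. By~\eqref{eq:edge},
\[
        \E f^2\le e^{tb^2}\,\E\mu(j+2,r,t)\le e^{tb^2}\,\E\mu(j+1,r,t).
\]
Now consider the law under which $\xi_a$ and $\xi_{a'}$ are conditionally independent given $\cY$, with the same conditional marginals. Under that law, $f^2$ has mean at least $\E\cL_p(C)$, by Lemma~\ref{lem:loss}(b). Lemma~\ref{lem:change} compares the two laws, and $nb^2\kappa=o(h)$ by~\eqref{eq:small} and~\eqref{eq:kappa}. Using also~\eqref{eq:apriori}, we obtain
\begin{equation}\label{eq:Lbound}
        \tfrac n4\,\E\cL_p(C)\le\tfrac{tj}{4}\,\E\mu(j+1,r,t)+O(\eps h)+o(h).
\end{equation}

\paragraph{Bounding $\Lambda_p(C)$.}
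Condition on $\cY$, and apply~\eqref{eq:tangent} to the variable $(z,x_a)$, with $W=W_a$ and $f_1=R^{1/2}\delta_{x_a}$. The left side is $\iota_p(R)$, and the last term is $\frac12\Tr(RC)$. Take the supremum over $R$, and then average over $\cY$. By the chain rule, $I(z,x_a;W_a\mid\cY)=\E[I(j+1,r,t)-I(j,r,t)]$. Dropping the nonnegative errors on the edges from $a$ to pinned vertices, we get
\begin{equation}\label{eq:Lambdabound}
        \E\Lambda_p(C)\le\E\big[I(j+1,r,t)-I(j,r,t)\big]-\tfrac{tj}{2}\,\E\mu(j+1,r,t).
\end{equation}

\paragraph{Lowering the signal strength.}
Since $t_j-t=t/j$, Lemma~\ref{lem:gauss} and~\eqref{eq:apriori} give
\[
        I(j,r,t_j)-I(j,r,t)\le\frac{t}{2j}\Big[\binom j2\mu(j,r,t)+jr\,\mu'(j,r,t)\Big]
        \le\tfrac{tj}{4}\,\mu(j,r,t)+O(\eps h),
\]
where we used $r\le2\eps j$. A pinned vertex is at least as informative as a hidden one, so $\mu(j+1,r,t)\ge\mu(j,r+1,t)$. By telescoping, $\E[\mu(j,r,t)-\mu(j,r+1,t)]\le8h/(nq)$. Therefore
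\begin{equation}\label{eq:snr}
        \E\big[I(j,r,t_j)-I(j,r,t)\big]\le\tfrac{tj}{4}\,\E\mu(j+1,r,t)+O(\eps h)+o(h).
\end{equation}

When~\eqref{eq:Lbound}, \eqref{eq:Lambdabound} and~\eqref{eq:snr} are added, the terms in $\mu$ cancel, and we are left with
\[
        \E\big[I(j+1,r,t_{j+1})-I(j,r,t_j)\big]\ge\E\Phi(p)-O(\eps h)-o(h).
\]
Sum this over $N_0\le j<N_1$. Since $t_{N_1}=n/N$, the left side sums to at most $\E I(N_1,r,n/N)\le NJ(x)$. There are $(1-O(\eps))N$ terms, and $\Phi\le h$. The first claim follows by choosing the $j$ that minimizes $\E\Phi(p)$, and the second follows from~\eqref{eq:kappa}.
\end{proof}

\subsection{Sampling with and without replacement}\label{sec:replace}

\begin{lemma}\label{lem:replace}
Let $N\le\eps n$. Let $x'$ and $x''$ be uniform samples of size $N$ from $[n]$, without and with replacement respectively. Then $J(x'')\le J(x')+2\eps h+1$.
\end{lemma}

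\begin{proof}
Let $U$ be the set of vertices whose label in $x''$ is repeated, so that $\E|U|\le\eps N$. Enlarge the set of their labels to a set $B$ of exactly $|U|$ labels, by adding uniformly random labels that do not occur in $x''$. Revealing $(U,x''_U,B)$ costs at most $N+2\eps Nh$ nats.

Given this information, the vertices outside $U$ carry a uniform sample without replacement from $[n]\setminus B$. The edges inside $U$ are now uninformative. The edges from $U$ to a vertex $v\notin U$ are equivalent to observing $M_{ix''_v}$ at signal-to-noise ratio $c_in/N$ for each $i\in B$, where $c_i$ is the multiplicity of $i$ in $x''$. By Lemma~\ref{lem:gauss}, the remaining mutual information is concave in $(c_i)_{i\in B}$. By symmetry, $\E[c_i\mid U,B]=1$.

Jensen's inequality thus allows us to set every $c_i$ equal to $1$. Given $U$, the set $B$ is uniform among sets of its size. So what results is the mutual information of the model for $x'$, conditioned on the labels $x'_U$. This is at most $NJ(x')$.
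\end{proof}

\subsection{Finishing the proof}\label{sec:finish}

Apply Proposition~\ref{prop:lower} to $x=\pi$, obtaining $\cY$ and $p$. Let $x'$ consist of the last $N=\lfloor\eps n\rfloor$ entries of $\pi$. Given $\cY$, the vector $x'$ is exchangeable with marginal $p$. Its order is uniformly random even when all other entries are known, so
\[
        H(x'\mid\cY)\ge\log N!\ge Nh-O_\eps(N).
\]
Hence both $I(x';\cY)$ and $N\,\E H(p)-H(x'\mid\cY)$ are $O_\eps(N)$. Also $I(x'_1;x'_2\mid\cY)=O_\eps(h/n)$.

In the model that defines $J(x')$, reveal $\cY$ at a cost of $I(x';\cY)$, and apply Proposition~\ref{prop:upper} conditionally on $\cY$. By the bounds just listed and~\eqref{eq:small}, we get $J(x')\le\E\Phi(p)+O(\eps h)+o(h)$. Thus, up to errors $O(\eps h)+o(h)$,
\[
        J(\pi)\ \ge\ \E\Phi(p)\ \ge\ J(x')\ \ge\ J(x'')\ \ge\ \Phi(p_0).
\]
The third inequality is Lemma~\ref{lem:replace}. The fourth is Proposition~\ref{prop:lower} for sampling with replacement, where the conditional law is always $p_0$. Letting $\eps\to0$ and recalling~\eqref{eq:upper} proves the formula. Since $H(\pi\mid Y)=\log n!-I(\pi;Y)=s(M)+o(L)$, Lemma~\ref{lem:list} completes the proof of Theorem~\ref{thm:one}.

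Because the theorem holds for every sequence, its error term is uniform over all templates whose entries are bounded by a given sequence tending to zero.

\section{Detection and alignment for multiple networks}\label{sec:multi}

To prove Theorem~\ref{thm:multi}, we sort the candidate labelings by the gluing on which they agree with the true alignment. The glued edges contribute the first term of~\eqref{eq:F}, and the template contributes the second. The main point is that the two do not interact at the scale $L$. Constants may now depend on $m$ and on the bound for $n\rho^2/\log n$. Note that $\rho^2n^2=O(L)$ and $\rho^3n^2=o(L)$. There are at most $e^{mL}$ labelings and $e^{O(n)}$ gluings.

\subsection{The likelihood ratio}

Likelihood ratios and the posterior probability of the truth are invariant under relabeling, so we may condition on $\pi=\Id$. Index the coordinates of $X$ by pairs $(k,e)$. For a labeling $\sigma\in\Sn^m$, let $\mu_\sigma(k,e)=M_{\sigma_k(e)}$, and put
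\[
        \Delta_\sigma=\mu_\sigma-\mu_{\Id},\qquad V=X-\mu_{\Id},\qquad
        U_\sigma(v)=\langle v,\Delta_\sigma\rangle-\tfrac12|\Delta_\sigma|^2 .
\]
Following~\cite{AH}, we encode correlations by the matrices $K_\sigma$ below. We also need their analogues for gluings:
\[
        (K_\sigma)_{(k,e),(\ell,f)}=\mathbf 1\{k\ne\ell,\ \sigma_k(e)=\sigma_\ell(f)\},
        \qquad
        (K_\cP)_{(k,e),(\ell,f)}=\mathbf 1\{k\ne\ell,\ e=f\subset S_{k\ell}\}.
\]
Let $\cK$ be the set of all these matrices. Each is symmetric, with zero diagonal and norm at most $m-1$. The log-density of $\mathcal N(0,I+\rho K)$ with respect to $\mathcal N(0,I)$ is
\[
        \chi_K(v)=\tfrac12v^\top B_Kv-\tfrac12\log\det(I+\rho K),\qquad B_K=I-(I+\rho K)^{-1}.
\]
We abbreviate it to $\chi_\sigma$ or $\chi_\cP$. Under $\P_\rho$ we have $V\sim\mathcal N(0,I+\rho K_{\Id})$. With
\[
        \Z_\rho=\sum_\sigma e^{U_\sigma(V)+\chi_\sigma(V-\Delta_\sigma)},
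        \qquad \Z_0=\sum_\sigma e^{U_\sigma(V)},
\]
Bayes' rule gives
\begin{equation}\label{eq:bayes}
        \frac{d\P_\rho}{d\P_0}(X)=\frac{\Z_\rho}{\Z_0},
        \qquad
        \P_\rho(\pi\mid X)=\frac{e^{\chi_{\Id}(V)}}{\Z_\rho}.
\end{equation}

\begin{lemma}\label{lem:typical}
There is a constant $\Gamma\ge8m$ such that, with $\cB=\{\sigma:|\Delta_\sigma|^2\le\Gamma L\}$, the following hold with probability $1-o(1)$.
\begin{enumerate}[label=$\mathrm{(\alph*)}$]
\item $\chi_\cP(V)=\frac{\rho^2}{4}\sum_{k<\ell}|S_{k\ell}|^2+o(L)$, uniformly in $\cP$.
\item $\chi_K(V-\Delta_\sigma)=\chi_K(V)+o(L)$, uniformly in $K\in\cK$ and $\sigma\in\cB$.
\item The labelings outside $\cB$ contribute at most $e^{-L}$ to each of $\Z_\rho$ and $\Z_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Expanding in powers of $\rho$,
\[
        \E\chi_K(V)=\tfrac{\rho^2}{2}\Tr(KK_{\Id})-\tfrac{\rho^2}{4}\Tr(K^2)+O(\rho^3n^2).
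\]
This is always $O(L)$. For $K=K_\cP$, both traces equal $2\sum_{k<\ell}\binom{|S_{k\ell}|}{2}$. Since $\|B_K\|_{\op}=O(\rho)$ and $\|B_K\|_{\mathrm F}^2=O(L)$, the Hanson--Wright inequality bounds the probability that $\chi_K(V)$ deviates from its mean by $y$ by $2\exp(-\Omega(\min\{y^2/L,\,y/\rho\}))$. Taking $y=nh^{3/4}$ and a union bound over gluings proves (a).

The same inequality and Gaussian tail bounds show that, for a large constant $c$, with high probability all $K\in\cK$ and all $\sigma$ satisfy
\[
        \chi_K(V)\le cL,\qquad |\langle V,\Delta_\sigma\rangle|\le c\sqrt L\,|\Delta_\sigma|,\qquad
        |\langle V,B_K\Delta_\sigma\rangle|\le c\rho\sqrt L\,|\Delta_\sigma|.
\]
Then $|\chi_K(V-\Delta_\sigma)-\chi_K(V)|=O(\rho)(L+|\Delta_\sigma|^2)$, which gives (b). If $\Gamma$ is large enough, each term with $\sigma\notin\cB$ is at most $e^{-|\Delta_\sigma|^2/4}\le e^{-(m+1)L}$, which gives (c).
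\end{proof}

The term $\sigma=\Id$ equals $1$ in $\Z_0$. It is at least $e^{-o(L)}$ in $\Z_\rho$, by (a) for the full gluing. So (c) allows us to restrict both sums to $\cB$. On $\cB$, the template terms are insensitive to small changes in the noise covariance.

\begin{lemma}\label{lem:stable}
Uniformly over covariance matrices $\Sigma$ with $\|\Sigma-I\|_{\op}=O(\rho)$, we have $\max_{\sigma\in\cB}|U_\sigma(\Sigma^{1/2}g)-U_\sigma(g)|\le n$ with probability $1-e^{-\omega(L)}$.
\end{lemma}

\begin{proof}
Each difference is a centered Gaussian with variance $O(\rho^2L)=O(h^2)$. It exceeds $n$ in absolute value with probability $e^{-\Omega(n^2/h^2)}$, and $|\cB|\le e^{mL}$.
\end{proof}

\subsection{The weight of a gluing}

Let $G_\cP$ be the set of $\sigma$ such that $\sigma_k(i)=\sigma_\ell(i)$ whenever $i\in S_{k\ell}$. Define
\[
        \Z_\cP(v)=\sum_{\sigma\in G_\cP\cap\cB}e^{U_\sigma(v)}\ \ge1 .
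\]

\begin{lemma}\label{lem:weight}
With probability $1-o(1)$, $\log\Z_\cP(V)=s(M^\cP)+o(L)$ uniformly in $\cP$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:stable} we may replace $V$ by $g$. The function $\log\Z_\cP$ is $\sqrt{\Gamma L}$-Lipschitz. By Gaussian concentration and a union bound, with high probability it is within $nh^{3/4}$ of its mean for every $\cP$. It remains to compute the mean.

For $A\subset[m]$, let $T_A=\{i:A\in\cP_i\}$. For each $k$, the sets $T_A$ with $A\ni k$ partition $[n]$. If $\sigma\in G_\cP$, then the maps $\sigma_k$ with $k\in A$ agree on $T_A$. Let $G^0\subset G_\cP$ consist of the labelings for which this common map permutes $T_A$, for every $A$. Thus $G^0$ is the group of type-preserving permutations of the clusters, and $G_\cP$ is invariant under right multiplication by $G^0$. An element of $G_\cP$ is specified by the images of the sets $T_A$ and by bijections onto these images. Hence $|G_\cP|\le e^{O(n)}|G^0|$.

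Consider the experiment in which $\sigma$ is uniform on $G^0$ and $\mu_\sigma+g$ is observed. The template entry for two clusters of types $A$ and $B$ is seen $|A\cap B|$ times. So this is the model~\eqref{eq:one} for $M^\cP$, with the type of every vertex revealed. The types have entropy $O(n)$. The matrix $M^\cP$ has size between $n$ and $mn$, and entries at most $\sqrt m\,b$ in absolute value. Group symmetry and Theorem~\ref{thm:one} now give, uniformly in $\cP$,
\[
        \E\log\sum_{\sigma\in G^0}e^{U_\sigma(g)}=H(\sigma\mid\mu_\sigma+g)=s(M^\cP)+o(L).
\]

Let $P^0$ and $P^1$ be the uniform mixtures of $\mathcal N(\mu_\sigma,I)$ over $G^0$ and over $G_\cP$. By the same symmetry, enlarging the range of the sum from $G^0$ to $G_\cP$ increases the expectation by
\[
        \log\big(|G_\cP|/|G^0|\big)-D(P^0\,\|\,P^1)\le O(n).
\]
Finally, since $\Z_\cP\ge1$ and $\log(1+y)\le\sqrt y$, removing the labelings outside $\cB$ decreases the expectation by at most
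\[
        \sum_{\sigma\notin\cB}\E e^{U_\sigma(g)/2}=\sum_{\sigma\notin\cB}e^{-|\Delta_\sigma|^2/8}\le1 .\qedhere
\]
\end{proof}

\subsection{The partition function}

\begin{proposition}\label{prop:Z}
With probability $1-o(1)$, $\log\Z_\rho=F^\star+o(L)$.
\end{proposition}

\begin{proof}
By Lemmas~\ref{lem:typical} and~\ref{lem:weight}, with high probability
\begin{equation}\label{eq:FP}
        \chi_\cP(V)+\log\Z_\cP(V)=F(\cP)+o(L)\qquad\text{for all }\cP .
\end{equation}

\paragraph{Upper bound.}
Let $\cP(\sigma)$ be the gluing that joins $k$ and $\ell$ at $i$ exactly when $\sigma_k(i)=\sigma_\ell(i)$. For $\sigma\in\cB$, let $w_\sigma(v)=e^{U_\sigma(v)}/\Z_{\cP(\sigma)}(v)\in[0,1]$. These weights sum to at most one for each gluing, so $\sum_{\sigma\in\cB}w_\sigma\le e^{O(n)}$. By Lemma~\ref{lem:typical} and~\eqref{eq:FP}, with high probability
\[
        \Z_\rho\le e^{F^\star+o(L)}\sum_{\sigma\in\cB}w_\sigma(V)\,e^{\chi_\sigma(V)-\chi_{\cP(\sigma)}(V)} .
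\]
By Markov's inequality, it suffices to show that the last sum has mean at most $e^{o(L)}$.

Fix $\sigma\in\cB$ and let $\cP=\cP(\sigma)$. Write $\Sigma_{\Id},\Sigma_\sigma,\Sigma_\cP$ for the corresponding matrices $I+\rho K$. The term for $\sigma$ has mean $c_\sigma\,\E w_\sigma(\Sigma^{1/2}g)$, where
\[
        \Sigma^{-1}=\Sigma_{\Id}^{-1}+\Sigma_\sigma^{-1}-\Sigma_\cP^{-1},
        \qquad
        c_\sigma^2=\frac{\det\Sigma\,\det\Sigma_\cP}{\det\Sigma_{\Id}\,\det\Sigma_\sigma}.
\]
Expanding the log-determinants to second order gives
\[
        \log c_\sigma=\tfrac{\rho^2}{2}\Tr\big((K_{\Id}-K_\cP)(K_\sigma-K_\cP)\big)+O(\rho^3n^2).
\]
The trace counts the triples $(k,\ell,e)$ with $k\ne\ell$, $\sigma_k(e)=\sigma_\ell(e)$ and $e\not\subset S_{k\ell}$. Such an edge is a $2$-cycle of $\sigma_\ell^{-1}\sigma_k$, so there are $O(n)$ triples. Hence $c_\sigma=e^{o(L)}$ uniformly in $\sigma$. Since $\|\Sigma-I\|_{\op}=O(\rho)$, Lemma~\ref{lem:stable} gives
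\[
        \E w_\sigma(\Sigma^{1/2}g)\le e^{2n}\,\E w_\sigma(g)+e^{-\omega(L)} .
\]
Summing over $\sigma\in\cB$ proves the upper bound.

\paragraph{Lower bound.}
We compare $\P_\rho$ with a law in which only some edges are correlated. For a labeling $\sigma$ and a gluing $\cP'$, obtain $K_{\sigma,\cP'}$ from $K_\sigma$ by keeping the entry $((k,e),(\ell,f))$ only when $\sigma_k(e)\subset S_{k\ell}(\cP')$. Let $\P'$ be the uniform mixture of $\mathcal N(\mu_\sigma,I+\rho K_{\sigma,\cP'})$ over all pairs $(\sigma,\cP')$. This law is invariant under relabeling. By Markov's inequality, $d\P'/d\P_\rho\le e^n$ with high probability under $\P_\rho$.

Let $\cP$ maximize $F$, and let $\sigma\in G_\cP$. Then $\sigma$ sends each cluster of $\cP$ to a single label, and the types of the clusters sent to a given label partition $[m]$. These partitions form a gluing $\cP'$ with $K_{\sigma,\cP'}=K_\cP$. Keeping only these components of $\P'$, we find
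\[
        \frac{d\P'}{d\P_\rho}(X)\ge\frac{e^{-O(n)}}{\Z_\rho}\sum_{\sigma\in G_\cP\cap\cB}e^{U_\sigma(V)+\chi_\cP(V-\Delta_\sigma)} .
\]
By Lemma~\ref{lem:typical}(b) and~\eqref{eq:FP}, the sum is $e^{F^\star+o(L)}$ with high probability. The lower bound follows.
\end{proof}

\subsection{Finishing the proof}

Lemmas~\ref{lem:typical} and~\ref{lem:weight} give $\log\Z_0=F(\triv)+o(L)$ with high probability. On the other hand, $\Z_0$ is a product of $m$ one-network sums, each with standard Gaussian noise. The same lemmas with $m=1$ show that each factor is $e^{s(M)+o(L)}$. Hence $F(\triv)=m\,s(M)+o(L)$.

Let $\cE=F^\star-F(\triv)$. By~\eqref{eq:bayes} and Proposition~\ref{prop:Z}, the log-likelihood ratio is $\cE+o(L)$ with $\P_\rho$-probability $1-o(1)$. Fix $\gamma>0$. The test that thresholds it at $\cE-\gamma L$ has vanishing type-II error, and its type-I error is at most $e^{-\cE+\gamma L}$. Conversely, any test with $\P_\rho(\psi=0)\le\beta$ has
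\[
        \P_0(\psi=1)\ge e^{-\cE-\gamma L}\,\P_\rho\Big(\psi=1,\ \log\frac{d\P_\rho}{d\P_0}\le\cE+\gamma L\Big)\ge(1-\beta-o(1))\,e^{-\cE-\gamma L}.
\]
This proves part (a).

Similarly, $-\log\P_\rho(\pi\mid X)=F^\star-\rho^2m(m-1)n^2/8+o(L)$ with high probability. This variable is nonnegative, and it exceeds $mL+y$ with probability at most $e^{-y}$. So the same estimate holds for its mean $H(\pi\mid X)$.

Given $\tau$, the average of the aligned networks is sufficient for $\pi_1$. After scaling, it follows the model~\eqref{eq:one} with template $\alpha M$, where $\alpha^2=m/(1+(m-1)\rho)$. By Theorem~\ref{thm:one}, $H(\pi\mid X,\tau)=s(\alpha M)+o(L)$. In~\eqref{eq:formula}, both $\Psi_n(Q)$ and the difference of traces are nonnegative, and the latter is quadratic in $M$. Hence $s(\alpha M)=s(\sqrt m\,M)+O(\rho L)$. Part (b) now follows from $H(\tau\mid X)=H(\pi\mid X)-H(\pi\mid X,\tau)$, and Theorem~\ref{thm:multi} is proved.

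\appendix

\section{Proofs of the supporting lemmas}\label{app:lemmas}

\subsection{Proof of Lemma~\ref{lem:list}}

Suppose that $\tau$ is list-recoverable. The values at the seeds have entropy $o(L)$. Given these and $X$, Fano's inequality bounds the entropy of $\tau(u)$ by $\log2+o(h)+mh\,\eta_u$, where $\eta_u$ is the probability that the list of $u$ misses $\tau(u)$. Summing over $u$ gives $H(\tau\mid X)=o(L)$.

Conversely, suppose that $H(\tau\mid X)\le\gamma^3L$, where $\gamma\to0$ and $\gamma n\to\infty$. Reveal the values of $\tau$ in a uniformly random order. The conditional entropies of the successive values are nonincreasing, and they sum to $H(\tau\mid X)$. So after $\lceil\gamma n\rceil$ seeds, a random remaining vertex has conditional entropy at most $\gamma^2h$. List its values of posterior probability at least $n^{-\gamma}$. There are at most $n^\gamma$ of them, and by Markov's inequality the list misses the truth with probability at most $\gamma$.

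\subsection{Proof of Lemma~\ref{lem:loss}}

We use the fact that $\Tr(MAMB)\ge0$ for $A,B\succeq0$. If $C\preceq C'\preceq D_p$, then
\[
        \cL_p(C')-\cL_p(C)=\Tr\big(M(C'-C)M(2D_p-C-C')\big)\ge0 .
\]
Also $\cL_p(0)=0$, and $\cL_p(\theta C)-\theta\cL_p(C)=\theta(1-\theta)\Tr(MCMC)\ge0$. This proves (a).

For (b), let $\nu=\E[\delta_x\mid W]$, and define $\nu'$ likewise. Then $\E\nu\nu^\top=D_p-C$, and the conditional mean of $M_{xx'}$ is $\nu^\top M\nu'$. By independence, the error is $\E M_{xx'}^2-\E(\nu^\top M\nu')^2=\cL_p(C)$.

\subsection{Proof of Lemma~\ref{lem:change}}

Identify $P$ and $P'$ with their densities. The triangle inequality in $L^2$ gives
\[
        \|f\sqrt{P'}\|_2\le\|f\sqrt P\|_2+2b\,\|\sqrt P-\sqrt{P'}\|_2 .
\]
The squared Hellinger distance $\|\sqrt P-\sqrt{P'}\|_2^2$ is at most $\kappa$. Now use $(y+z)^2\le(1+\eps)y^2+2z^2/\eps$.

\section{Proofs of the corollaries}\label{app:cor}

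\subsection{Proof of Corollary~\ref{cor:sandwich}}

With $E=I-Q$, we have $\Tr(M^2)-\Tr(MQMQ)=\Tr(M^2E)+\Tr(MQME)$. This lies between $\Tr(M^2E)$ and $2\Tr(M^2E)$. For the lower bound, take $R=M^2/2$ in the definition of $\Psi_n(Q)$. For the upper bound, take $E=n\,\E\Cov(\delta_x\mid M\delta_x+g)$. By Lemma~\ref{lem:gauss}, the supremum that defines $\Psi_n(I-E)$ is then attained at $R=M^2$, so $\Psi_n(I-E)=n\,\iota(M^2)-\frac12\Tr(M^2E)$.

\subsection{Proof of Corollary~\ref{cor:binary}}

We exchange the two kinds of noise one edge at a time, as is usual in channel universality arguments~\cite{DAM}. Let $S$ be a random off-diagonal entry of $M$, with any distribution. One observation of $S$ through either channel carries $(\frac12+o(1))\Var(S)$ nats, uniformly in that distribution. For the Gaussian channel this follows from Lemma~\ref{lem:gauss} and~\eqref{eq:edge}. For the binary channel it follows from the second-order Taylor expansion of the binary relative entropy.

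Order the pairs, and replace the Gaussian observations by binary ones in this order. Let $v_e$ be the minimum mean squared error for $M_{\pi(e)}$, given the binary observations that precede $e$. Conditioning also on the later Gaussian observations can only reduce this error. So the exchange at $e$ changes the mutual information by at most $o(1)\,v_e$. By the chain rule, $\sum_ev_e=(2+o(1))I(\pi;G)=O(L)$. The total change is therefore $o(L)$.

\subsection{Proof of Corollary~\ref{cor:worst}}

Formula~\eqref{eq:formula} gives $\cI(\sqrt m\,M)\le m\,\cI(M)$. Hence
\[
        F(\full)-m\,s(M)\ge\rho^2m(m-1)n^2/8-(m-1)L .
\]
Since also $\cE\ge0$, the inequality follows. The equality for $M=0$ is the case $a=0$ of Corollary~\ref{cor:explicit}.

\subsection{Proof of Corollary~\ref{cor:explicit}}

We start with an estimate for one vertex. Let $x$ be uniform on a set $T$. Let $R\succeq0$ satisfy $R_{ii}=(\alpha+o(1))h$ and $R_{ij}\le o(h)$ for distinct $i,j\in T$. Then
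\begin{equation}\label{eq:code}
        I\big(x;R^{1/2}\delta_x+g\big)\ge\min\{\log|T|,\ \alpha h/2\}-o(h).
\end{equation}
To see this, let $v_i=R^{1/2}\delta_i$ and $\Xi=|T|^{-1}\sum_{j\in T}e^{\langle g,v_j\rangle-R_{jj}/2}$, so that $\E\Xi=1$. Given $x=i$, the ratio of the marginal density to the conditional density of the observation is
\[
        \frac1{|T|}\sum_{j\in T}e^{\langle g,v_j-v_i\rangle-|v_j-v_i|^2/2}
        \le e^{-\min\{\log|T|,\,\alpha h/2\}+o(h)}\;e^{|\langle g,v_i\rangle|}\,(1+\Xi).
\]
Taking logarithms and expectations gives~\eqref{eq:code}.

Now fix a gluing. For two clusters of the same type,
\[
        \big((M^\cP)^2\big)_{(i,A),(i',A)}=\sum_j\sum_{B\in\cP_j}|A\cap B|\,M_{ij}M_{ji'}=|A|\,(M^2)_{ii'} .
\]
Use the lower bound of Corollary~\ref{cor:sandwich} for $M^\cP$, and condition on the type of the random cluster, which can only decrease the information. Apply~\eqref{eq:code} to each set $T_A$ with $\alpha=|A|a/2$. Since $|T_A|\log|T_A|\ge|T_A|h-n$, we obtain
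\begin{equation}\label{eq:sP}
        s(M^\cP)\le h\sum_{(i,A)}\big(1-|A|a/4\big)_++o(L).
\end{equation}
In particular, the case $m=1$ gives $\cI(M)\ge\min\{1,a/4\}L-o(L)$. The choices $Q=I$ and $Q=0$ give the matching upper bound, because $\iota(R)\le\min\{h,\Tr(R)/(2n)\}$.

Put $f(r)=\theta r(r-1)/8+(1-ra/4)_+$. The formula for $\cI$, applied to $M$ and to $\sqrt m\,M$, gives $F(\triv)=mf(1)L+o(L)$ and $F(\full)=f(m)L+o(L)$. For a general gluing,
\[
        \sum_{k<\ell}|S_{k\ell}|^2\le n\sum_{k<\ell}|S_{k\ell}|=n\sum_{(i,A)}\binom{|A|}{2}.
\]
With~\eqref{eq:sP}, this gives $F(\cP)\le h\sum_{(i,A)}f(|A|)+o(L)$. The function $f(r)/r$ is convex on $[1,m]$, and $\sum_{(i,A)}|A|=mn$. Hence $F^\star=\max\{mf(1),f(m)\}L+o(L)$. A direct calculation gives $f(m)-mf(1)=\frac{m(m-1)}{8}(\theta-\theta_\star)$, and Theorem~\ref{thm:multi} completes the proof.

\subsection{Proof of Corollary~\ref{cor:gap}}

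Let $n_0$ and $n_1$ be the numbers of clusters of $\cP$ over zero and nonzero rows of $M$. The proof of~\eqref{eq:sP}, conditioning also on whether the row is zero, gives $\cI(M^\cP)\ge n_1h-o(L)$. The zero rows are identical, so the upper bound of Corollary~\ref{cor:sandwich} gives $\cI(M^\cP)\le n_1h+O(n)$. Thus $s(M^\cP)=n_0h+o(L)$.

Let $\cP$ be full on the nonzero rows and trivial on the others. Up to $o(1)$,
\[
        \frac{F(\triv)}{L}=\frac m2,\qquad
        \frac{F(\cP)}{L}=\frac m2+\frac{\theta m(m-1)}{32},\qquad
        \frac{F(\full)}{L}=\frac12+\frac{\theta m(m-1)}{8}.
\]
For $0<\theta<16/(3m)$, the middle value is strictly larger than the other two. The claim follows from Theorem~\ref{thm:multi} and Lemma~\ref{lem:list}.

\end{document}
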